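\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cK{{\mathcal K}}
\def\e{\varepsilon}

\begin{document}

\title[Euler error for stochastic Volterra equations]{A short proof of the limit theorem for the Euler error of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nualart and Saikia on the limit law of the normalized Euler error for stochastic Volterra equations with kernel $(t-s)^\alpha$, $|\alpha|<\frac12$. The coefficient is only assumed to be Lipschitz and continuously differentiable. One constant in the original statement is incorrect for $\alpha\neq0$, and we prove the theorem with the correct value.
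\end{abstract}

\maketitle

\section{Introduction}

Volterra equations with It\^o integrals go back to Berger and Mizel \cite{BM} and Protter \cite{Pro}. Here we consider
\begin{equation}\label{volterra}
X_t=X_0+\int_0^t(t-s)^\alpha\sigma(X_s)\,dW_s,\qquad t\in[0,T],
\end{equation}
with $X_0\in\R$, $|\alpha|<\frac12$, a Lipschitz coefficient $\sigma$ and a standard Brownian motion $W$. Put $H=\alpha+\frac12$ and $\eta_n(s)=\lfloor ns\rfloor/n$. The Euler scheme
\begin{equation}\label{euler}
X^n_t=X_0+\int_0^t(t-\eta_n(s))^\alpha\sigma(X^n_{\eta_n(s)})\,dW_s
\end{equation}
converges at the rate $n^{-H}$; see Zhang \cite{Zh}, Li, Huang and Hu \cite{LHH}, and Richard, Tan and Yang \cite{RTY} for strong error estimates. Nualart and Saikia \cite{NS} studied the limit law of $Y^n=n^H(X^n-X)$, which for $\alpha=0$ is classical (see Jacod and Protter \cite{JP}). They write $Y^n=A^n+U^n$, where
\begin{equation}\label{decom}
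\begin{split}
A^n_t&=n^H\int_0^t[(t-\eta_n(s))^\alpha-(t-s)^\alpha]\,\sigma(X^n_{\eta_n(s)})\,dW_s,\\
U^n_t&=n^H\int_0^t(t-s)^\alpha[\sigma(X^n_{\eta_n(s)})-\sigma(X_s)]\,dW_s,
\end{split}
\end{equation}
and they identify the limit of each part ($U^n$ is their $Y^{n,1}$). Their proof uses the asymptotic Knight theorem, whose hypotheses are checked through nine separate limits of randomly weighted integrals.

Fukasawa and Ugai \cite{FU} proved a related theorem for the scheme in which the kernel is not discretized; see also Fukasawa and Hojo \cite{FH}. The closest later work is that of Dai, Zhang and Jin \cite{DZJ}, who treat the analogue of \eqref{euler} for singular Mittag-Leffler kernels. These three papers allow systems with drift and obtain convergence in H\"older spaces. They compute the limits of randomly weighted brackets and apply Jacod's stable limit theorem \cite{Ja}. They then prove tightness, identify the limit points and use uniqueness in law.

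Our proof removes all random weights \emph{before} any limit in law is taken. Both parts of the error are driven by one Gaussian process $G^n$, which we truncate so that its values at distance at least $n^{-1/2}$ are independent. The central limit theorem we need for $G^n$ has a deterministic variance, and it follows from computing one mean and one variance. On a fixed coarse grid, the error is approximated by a linear combination of the variables in that theorem, with coefficients that do not depend on $n$. This gives the two limits and their joint law at once. Apart from elementary It\^o calculus, we use only the Burkholder inequality and the Dambis--Dubins--Schwarz theorem.

Several ingredients are borrowed. The coarse grid, and the idea of pulling $\sigma(X_s)$ out of a concentrated stochastic integral, come from \cite{NS}; the freezing of weights is the block argument of \cite{CNP}. The kernel $g_n$ below also occurs in \cite{DZJ}, and periodic averaging is used in \cite{FU}. The use of a time change for such limits goes back to Rootz\'en \cite{Ro}, the weighted norm is Bielecki's \cite{Bi}, and truncation to finite-range dependence is a classical device.

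Section 2 states the results and explains how they correct the statement in \cite{NS}. Section 3 sets up the notation and the basic bounds, and Section 4 contains the proof. The Appendix has an elementary kernel estimate and the comparison of the constants.

\section{Main result}

Let $B$ be a standard Brownian motion and let $Z=\{Z_t,\,t\in(0,T]\}$ be a family of independent $\mathcal N(0,1)$ variables, with $W$, $B$ and $Z$ independent. Define $\kappa_1,\kappa\ge0$ by
\begin{align}
\kappa_1^2&=\sum_{k=1}^\infty\int_0^1[k^\alpha-(k-z)^\alpha]^2\,dz,\label{kappa1}\\
\kappa^2&=\frac1{(2\alpha+1)(2\alpha+2)}+\sum_{k=1}^\infty\int_0^1\!\!\int_0^1[k^\alpha-(k+x-z)^\alpha]^2\,dz\,dx.\label{kappa}
\end{align}

\begin{theorem}\label{main}
Assume that $\sigma$ is Lipschitz and continuously differentiable, and let $n\to\infty$.
\begin{itemize}
\item[(i)] The process $\{A^n_{\eta_n(t)},\,t\in(0,T]\}$ converges to $\{\kappa_1\sigma(X_t)Z_t,\,t\in(0,T]\}$ in the sense of finite-dimensional distributions.
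\item[(ii)] The process $\{U^n_t,\,t\in[0,T]\}$ converges in the same sense to the solution $U^\infty$ of
\begin{equation}\label{limit}
U^\infty_t=\kappa\int_0^t(t-s)^\alpha(\sigma'\sigma)(X_s)\,dB_s+\int_0^t(t-s)^\alpha\sigma'(X_s)U^\infty_s\,dW_s.
\end{equation}
\end{itemize}
\end{theorem}

The two convergences hold jointly and stably. This extends \cite[Theorem 2.2]{NS}, which concerns a single time.

\begin{theorem}\label{joint}
Under the same assumptions, let $t_1,\dots,t_q\in(0,T]$ be distinct and let $F$ be a $\sigma(W)$-measurable random vector. Then
\[
\big(F,(A^n_{\eta_n(t_j)},U^n_{t_j})_{j\le q}\big)\longrightarrow\big(F,(\kappa_1\sigma(X_{t_j})Z_{t_j},U^\infty_{t_j})_{j\le q}\big)\quad\text{in law}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $Y^n_{\eta_n(t)}$ converges in law to $\kappa_1\sigma(X_t)Z_t+U^\infty_t$ for each $t\in(0,T]$.
\end{corollary}

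\noindent\textbf{Remark.}
Theorem \ref{main} differs from Theorem 2.1 of \cite{NS} in three respects. (We refer throughout to the arXiv version of \cite{NS}.) First, $\sigma'$ need not be H\"older continuous. Second, $t=0$ has to be excluded from (i), because $A^n_0=0$. Third, \cite{NS} has a constant $\kappa_2$ in place of $\kappa$, and Lemma \ref{compare} shows that $\kappa_2\neq\kappa$ whenever $\alpha\neq0$.

The solution of \eqref{limit} is proportional to $\kappa$, and it is nonzero for $t>0$ if $(\sigma'\sigma)(X_0)\ne0$. Hence the statement with $\kappa_2$ is false in general. The discrepancy arises in the proof of condition (C3) in \cite[Section 4.4]{NS}, where $X^n_{\eta_n(s)}-X^n_s$ is expanded with the opposite sign and the factor $2$ in the cross terms is lost. For $\alpha<0$, the value \eqref{kappa} agrees with the constant found in \cite{DZJ}, up to the normalization of the kernel.

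\section{Preliminaries}

Let $L=\sup|\sigma'|$, and let $K(r)=r^\alpha$ for $r>0$ and $K(r)=0$ for $r\le0$. Constants $C$ depend only on $\alpha$, $\sigma$, $X_0$ and $T$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $p$ is always $2$ or $4$. All integrands below are adapted to the filtration of $(W,B)$, and we take progressively measurable versions of them.

By the inequalities of Burkholder and Minkowski, there is an absolute constant $c$ such that, for deterministic $f$,
\begin{equation}\label{bdg}
\Big\|\int_0^Tf(u)V_u\,dW_u\Big\|_p^2\le c\int_0^Tf(u)^2\|V_u\|_p^2\,du.
\end{equation}
Choose $\lambda>0$ with $cL^2\int_0^\infty r^{2\alpha}e^{-2\lambda r}dr\le\frac14$, and set
\[
(\cK V)_t=\int_0^tK(t-s)V_s\,dW_s,\qquad N_p(V)=\sup_{t\le T}e^{-\lambda t}\|V_t\|_p.
\]
The norm $N_p(V)$ is equivalent to $\sup_t\|V_t\|_p$. By scaling, $\int_\R[K(r+h)-K(r)]^2dr=Ch^{2H}$ for $h>0$. Therefore \eqref{bdg} gives
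\begin{gather}
N_p(\cK V)\le\tfrac12N_p(\widetilde V)\quad\text{if }|V|\le L|\widetilde V|,\label{contr}\\
\|(\cK V)_t-(\cK V)_s\|_p\le C|t-s|^HN_p(V).\label{hold}
\end{gather}
The same estimates hold for integrals with respect to $B$. By the contraction principle, \eqref{volterra} has a unique solution with $N_4(X)<\infty$, it is adapted to $W$, and
\begin{equation}\label{Xhold}
\|X_t-X_s\|_4\le C|t-s|^H.
\end{equation}
Likewise, \eqref{limit} has a unique solution with $N_2(U^\infty)<\infty$.

Put $a_s=\sigma'(X_s)$ and $b_s=(\sigma'\sigma)(X_s)$. Since $\sigma'\sigma$ is continuous with linear growth, $s\mapsto b_s$ is continuous in $L^4$, hence uniformly continuous. Moreover,
\begin{equation}\label{omega}
\omega(\delta):=\sup\big\{\|\sigma'(X_s+\zeta)-\sigma'(X_s)\|_4:\ s\le T,\ \|\zeta\|_4\le\delta\big\}\to0\quad\text{as }\delta\to0,
\end{equation}
because $\sigma'$ is bounded and uniformly continuous on compact sets, and the family $\{X_s\}$ is tight.

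The discretization enters only through the kernel
\[
g_n(s,u)=n^H\big[K(\eta_n(s)-\eta_n(u))-K(s-u)\big],
\]
which vanishes for $u\ge s$. Set $\e=\e_n=n^{-1/2}$. By Lemma \ref{kernel}, there are a bounded $1$-periodic function $v$ and numbers $\tau_n\to0$ such that, for all $s$,
\begin{equation}\label{gn}
\int_{-\infty}^sg_n(s,u)^2du=v(ns),\quad\int_{-\infty}^{s-\e}g_n(s,u)^2du\le\tau_n,\quad v(0)=\kappa_1^2,\quad\int_0^1v=\kappa^2.
\end{equation}

Now define
\[
\Delta^n_s=n^H(X^n_{\eta_n(s)}-X_s),\qquad D^n_s=\int_0^sg_n(s,u)\sigma(X^n_{\eta_n(u)})\,dW_u,
\]
and $\xi^n_s=n^H[\sigma(X_s+n^{-H}\Delta^n_s)-\sigma(X_s)]$. Since $K(0)=0$, we have
\[
X^n_{\eta_n(s)}=X_0+\int_0^sK(\eta_n(s)-\eta_n(u))\sigma(X^n_{\eta_n(u)})\,dW_u.
\]
Comparing with \eqref{volterra} and \eqref{decom}, we obtain the exact identities
\begin{equation}\label{ident}
\Delta^n=D^n+U^n,\qquad U^n=\cK\xi^n,\qquad A^n_{\eta_n(t)}=D^n_{\eta_n(t)}.
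\end{equation}

\begin{lemma}\label{bound}
We have $\sup_nN_4(\Delta^n)<\infty$. Moreover,
\begin{equation}\label{Uhold}
\|U^n_t-U^n_s\|_2\le C|t-s|^H,\qquad 1\le n\le\infty.
\end{equation}
\end{lemma}

\begin{proof}
Each $N_4(\Delta^n)$ is finite, because the values $X^n_{j/n}$ are given by a finite recursion. By \eqref{bdg} and \eqref{gn},
\[
N_4(D^n)\le C\sup_u\|\sigma(X_u+n^{-H}\Delta^n_u)\|_4\le C+Cn^{-H}N_4(\Delta^n).
\]
As $|\xi^n|\le L|\Delta^n|$, \eqref{contr} and \eqref{ident} give $N_4(\Delta^n)\le C+(Cn^{-H}+\frac12)N_4(\Delta^n)$. This bounds $N_4(\Delta^n)$ for all large $n$. Then \eqref{Uhold} follows from \eqref{hold}, applied to $\cK\xi^n$ if $n<\infty$ and to the two integrals in \eqref{limit} if $n=\infty$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{joint}}

With $s_*=(s-\e)_+$, define
\[
G^n_s=\int_{s_*}^sg_n(s,u)\,dW_u,\qquad M^n_t=\int_0^tG^n_s\,dW_s,\qquad M^\infty=\kappa B.
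\]
The process $G^n$ is centered Gaussian, and $G^n_s$ and $G^n_u$ are independent if $|s-u|\ge\e$. By \eqref{gn},
\begin{equation}\label{G}
\|G^n_s\|_4\le C\ \text{ for all }s,\qquad|E[(G^n_s)^2]-v(ns)|\le\tau_n\ \text{ for }s\ge\e.
\end{equation}

\subsection{Linearization of the error}

\begin{proposition}\label{lin}
We have $N_2(D^n-\sigma(X)G^n)\to0$. Furthermore, for $1\le n\le\infty$,
\begin{equation}\label{lineq}
U^n_t=\cK(aU^n)_t+\int_0^tK(t-s)b_s\,dM^n_s+R^n_t,
\end{equation}
where $R^\infty=0$ and $N_2(R^n)\to0$.
\end{proposition}

\begin{proof}
Write
\begin{align*}
D^n_s-\sigma(X_s)G^n_s&=\int_0^{s_*}g_n(s,u)\sigma(X^n_{\eta_n(u)})\,dW_u+\int_{s_*}^sg_n(s,u)[\sigma(X^n_{\eta_n(u)})-\sigma(X_{s_*})]\,dW_u\\
&\quad+[\sigma(X_{s_*})-\sigma(X_s)]G^n_s.
\end{align*}
By Lemma \ref{bound} and \eqref{Xhold}, $\|\sigma(X^n_{\eta_n(u)})\|_2\le C$, and $\|X^n_{\eta_n(u)}-X_{s_*}\|_2\le C\e^H$ for $u\in[s_*,s]$. So, by \eqref{gn}, the two integrals have $L^2$ norms at most $C\sqrt{\tau_n}$ and $C\e^H$. The last term has $L^2$ norm at most $C\e^H$, by H\"older's inequality, \eqref{Xhold} and \eqref{G}. This proves the first claim.

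For $n=\infty$, \eqref{lineq} is \eqref{limit}. For finite $n$, \eqref{ident} shows that it holds with $R^n=\cK r^n$, where
\begin{align*}
r^n_s&=\xi^n_s-a_sU^n_s-b_sG^n_s\\
&=\Delta^n_s\int_0^1[\sigma'(X_s+\theta n^{-H}\Delta^n_s)-\sigma'(X_s)]\,d\theta+a_s[D^n_s-\sigma(X_s)G^n_s].
\end{align*}
The first term has $L^2$ norm at most $C\omega(Cn^{-H})$. By \eqref{omega} and the first claim, $N_2(r^n)\to0$, and therefore $N_2(R^n)\to0$.
\end{proof}

\subsection{Asymptotic behavior of the noise}

\begin{proposition}\label{clt}
Let $t_1,\dots,t_q$ and $F$ be as in Theorem \ref{joint}, and let $f_1,\dots,f_d\in L^2([0,T])$ be deterministic. Then, in law,
\[
\Big(F,\Big(\int_0^Tf_i\,dM^n\Big)_{i\le d},(G^n_{\eta_n(t_j)})_{j\le q}\Big)\longrightarrow\Big(F,\Big(\int_0^Tf_i\,dM^\infty\Big)_{i\le d},(\kappa_1Z_{t_j})_{j\le q}\Big).
\]
\end{proposition}

\begin{proof}
Integrals without limits are over $[0,T]$. Fix $\varphi,f\in L^2([0,T])$ and $\mu_1,\dots,\mu_q\in\R$, and put
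\[
\Lambda_n=\int f\,dM^n+\sum_j\mu_jG^n_{\eta_n(t_j)},\qquad\Lambda=\kappa\int f\,dB+\kappa_1\sum_j\mu_jZ_{t_j}.
\]
It is enough to prove that
\begin{equation}\label{goal}
\int\varphi\,dW+\Lambda_n\longrightarrow\mathcal N(0,\Sigma)\ \text{ in law},\qquad\Sigma=\int\varphi^2+\kappa^2\int f^2+\kappa_1^2\sum_j\mu_j^2.
\end{equation}
Indeed, \eqref{goal} gives $E[\Phi e^{i\Lambda_n}]\to E[\Phi e^{i\Lambda}]$ for $\Phi=\exp(i\int\varphi\,dW)$. Such variables span a dense subspace of $L^2(\sigma(W))$, so the same holds for $\Phi=e^{i\langle\theta,F\rangle}$. Letting $f$ range over the span of the $f_i$, we get convergence of the joint characteristic functions.

For large $n$, the intervals $I_j=(\eta_n(t_j)-\e,\eta_n(t_j))$ are disjoint and contained in $[0,T]$. The variable in \eqref{goal} then equals $\int(h^n+\ell_n)\,dW$, where
\[
h^n_s=\varphi(s)+f(s)G^n_s,\qquad\ell_n(s)=\sum_j\mu_jg_n(\eta_n(t_j),s)\mathbf 1_{I_j}(s).
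\]
We claim that $\Sigma_n:=\int(h^n+\ell_n)^2ds\to\Sigma$ in probability. By \eqref{G}, we have $\|h^n_s\|_4^2\le Cw(s)$, where $w=\varphi^2+f^2$ is integrable. Also by \eqref{G},
\[
E\int(h^n_s)^2ds=\int\varphi^2+\int f(s)^2v(ns)\,ds+o(1)\longrightarrow\int\varphi^2+\kappa^2\int f^2.
\]
The last step is periodic averaging: it is clear when $f^2$ is a step function, and it extends by density in $L^1$ because $v$ is bounded. Since $h^n_s$ and $h^n_u$ are independent for $|s-u|\ge\e$,
\[
\operatorname{Var}\int(h^n_s)^2ds\le C\iint_{|s-u|<\e}w(s)w(u)\,ds\,du\longrightarrow0.
\]
Finally, $v(n\eta_n(t_j))=v(0)=\kappa_1^2$, so \eqref{gn} and the Cauchy--Schwarz inequality give
\[
\int\ell_n^2\longrightarrow\kappa_1^2\sum_j\mu_j^2,\qquad\Big(E\Big|\int\ell_nh^n\,ds\Big|\Big)^2\le C\int\ell_n^2\int_{\bigcup_jI_j}w\longrightarrow0.
\]
This proves the claim.

By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, Theorems 1.6 and 1.7]{RY}, a continuous local martingale starting at $0$ is, on an enlarged space, a Brownian motion evaluated at its quadratic variation. Thus $\int(h^n+\ell_n)\,dW=\beta^n_{\Sigma_n}$ for some Brownian motion $\beta^n$. For $\delta,\delta'>0$,
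\[
P(|\beta^n_{\Sigma_n}-\beta^n_\Sigma|>\delta)\le P(|\Sigma_n-\Sigma|>\delta')+P\Big(\sup_{r\ge0,\,|r-\Sigma|\le\delta'}|\beta^n_r-\beta^n_\Sigma|>\delta\Big).
\]
The last term does not depend on $n$ and tends to $0$ with $\delta'$. Since $\beta^n_\Sigma$ has law $\mathcal N(0,\Sigma)$, \eqref{goal} follows.
\end{proof}

\subsection{Approximation on a coarse grid}

For $m\ge1$ and $1\le n\le\infty$, define $U^{n,m}$ by $U^{n,m}_0=0$ and
\begin{equation}\label{coarse}
U^{n,m}_t=\sum_{0\le j<mt}\Big[U^{n,m}_{j/m}\int_{J_j}K(t-s)a_s\,dW_s+b_{j/m}\int_{J_j}K(t-s)\,dM^n_s\Big],
\end{equation}
where $J_j=[\frac jm,\frac{j+1}m)\cap[0,T]$. Induction on $\lceil mt\rceil$ shows that $N_2(U^{n,m})<\infty$ and that, for fixed $m$ and $t$,
\begin{equation}\label{finite}
U^{n,m}_t=\sum_ic_i\int_0^Tf_i\,dM^n,\qquad1\le n\le\infty.
\end{equation}
Here the sum is finite, the $f_i\in L^2([0,T])$ are deterministic, the $c_i$ are $\sigma(W)$-measurable, and \emph{neither the $c_i$ nor the $f_i$ depend on $n$}.

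\begin{proposition}\label{approx}
There are numbers $\delta_m\to0$ such that
\[
N_2(U^n-U^{n,m})\le\delta_m+2N_2(R^n),\qquad1\le n\le\infty.
\]
\end{proposition}

\begin{proof}
Let $V=U^n-U^{n,m}$. Subtracting \eqref{coarse} from \eqref{lineq} gives
\[
V_t=\cK\big(a\,(V\circ\eta_m)\big)_t+\cK\big(a\,(U^n-U^n\circ\eta_m)\big)_t+\int_0^tK(t-s)(b_s-b_{\eta_m(s)})\,dM^n_s+R^n_t.
\]
Since $\eta_m(s)\le s$, we have $N_2(V\circ\eta_m)\le N_2(V)$. Hence \eqref{contr}, \eqref{Uhold} and \eqref{G} yield
\[
N_2(V)\le\tfrac12N_2(V)+Cm^{-H}+C\sup_s\|b_s-b_{\eta_m(s)}\|_4+N_2(R^n).
\]
As $N_2(V)<\infty$ and $b$ is uniformly continuous in $L^4$, the result follows.
\end{proof}

\subsection{Conclusion}

Let $S^n$ and $S^\infty$ be the two sides of the convergence in Theorem \ref{joint}, and put
\[
S^{n,m}=\big(F,(\sigma(X_{t_j})G^n_{\eta_n(t_j)},U^{n,m}_{t_j})_{j\le q}\big),\qquad S^{\infty,m}=\big(F,(\kappa_1\sigma(X_{t_j})Z_{t_j},U^{\infty,m}_{t_j})_{j\le q}\big).
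\]
Fix $m$. Apply Proposition \ref{clt} with $F$ enlarged by the variables $\sigma(X_{t_j})$ and by the coefficients $c_i$ in \eqref{finite} for $t=t_1,\dots,t_q$. By the continuous mapping theorem, $S^{n,m}\to S^{\infty,m}$ in law.

By \eqref{ident}, Proposition \ref{lin}, \eqref{Xhold} and \eqref{G}, we have $A^n_{\eta_n(t_j)}-\sigma(X_{t_j})G^n_{\eta_n(t_j)}\to0$ in $L^2$. Together with Proposition \ref{approx}, this gives, for every bounded $1$-Lipschitz function $\psi$,
\[
\limsup_n|E\psi(S^n)-E\psi(S^\infty)|\le\limsup_n\|S^n-S^{n,m}\|_2+\|S^{\infty,m}-S^\infty\|_2\le Cq\,\delta_m.
\]
Letting $m\to\infty$ proves Theorem \ref{joint}. Theorem \ref{main} follows by taking marginals, since $U^n_0=U^\infty_0=0$. Corollary \ref{cor} follows because $\|U^n_{\eta_n(t)}-U^n_t\|_2\le Cn^{-H}$ by \eqref{Uhold}. \qed

\section{Appendix}

\begin{lemma}\label{kernel}
Let $g(x,y)=K(\lfloor x\rfloor-\lfloor y\rfloor)-K(x-y)$ and $v(x)=\int_{-\infty}^xg(x,y)^2dy$. Then $v$ is bounded and $1$-periodic, and \eqref{gn} holds with some $\tau_n\to0$.
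\end{lemma}

\begin{proof}
For $r=x-y>0$, the integer $\lfloor x\rfloor-\lfloor y\rfloor$ differs from $r$ by less than $1$. Using the mean value theorem when $r>2$, we get
\[
|g(x,y)|\le\rho(r):=(2+r^\alpha)\mathbf 1_{\{r\le2\}}+(r-1)^{\alpha-1}\mathbf 1_{\{r>2\}}.
\]
Since $|\alpha|<\frac12$, we have $\rho\in L^2(0,\infty)$, so $v$ is bounded. It is periodic because $g(x+1,y+1)=g(x,y)$. As $g_n(s,u)=\sqrt n\,g(ns,nu)$, the first two relations in \eqref{gn} hold with $\tau_n=\int_{\sqrt n}^\infty\rho^2$. For $x\in[0,1)$, writing $y=z-k$ with $z\in[0,1)$ gives
\[
v(x)=\frac{x^{2\alpha+1}}{2\alpha+1}+\sum_{k=1}^\infty\int_0^1[k^\alpha-(k+x-z)^\alpha]^2dz.
\]
Hence $v(0)=\kappa_1^2$ and $\int_0^1v=\kappa^2$.
\end{proof}

The last lemma is needed only for the Remark in Section 2. For integers $k\ge0$, and for $0<x<1$ and $0<z<1\wedge(x+k)$, put
\[
P_k=(x+k)^\alpha-(x+k-z)^\alpha,\qquad Q_k=(x+k)^\alpha-K(k).
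\]
Let $\iint$ denote integration over these $(x,z)$. The constant of \cite{NS} is given by
\[
\kappa_2^2=\kappa_3+\kappa_4+\kappa_5+\frac{2\alpha+1}{2(\alpha+1)^2},
\]
where $\kappa_3=\sum_{k\ge1}\iint Q_k^2$, $\kappa_4=\sum_{k\ge0}\iint P_k^2$ and $\kappa_5=\sum_{k\ge1}\iint P_kQ_k$.

\begin{lemma}\label{compare}
The difference $\kappa_2^2-\kappa^2$ is positive for $\alpha>0$, zero for $\alpha=0$, and negative for $\alpha<0$.
\end{lemma}

\begin{proof}
We have $P_k-Q_k=g(x,z-k)$. Direct integration gives $\iint Q_0^2=\frac1{2\alpha+2}$ and $\iint P_0Q_0=\frac\alpha{2(\alpha+1)^2}$. With $\gamma=\kappa_5+\frac\alpha{2(\alpha+1)^2}$, it follows that
\[
\kappa^2=\sum_{k\ge0}\iint(P_k-Q_k)^2=\kappa_3+\kappa_4+\frac1{2\alpha+2}-2\gamma,\qquad\kappa_2^2=\kappa_3+\kappa_4+\frac1{2\alpha+2}+\gamma.
\]
Thus $\kappa_2^2-\kappa^2=3\gamma$. Clearly $\gamma=0$ if $\alpha=0$, and $\gamma>0$ if $\alpha>0$.

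If $\alpha<0$ and $k\ge1$, then $|Q_k|\le|\alpha|x$ and $|P_k|\le(x+k-1)^\alpha-(x+k)^\alpha$. The sum over $k$ telescopes, and
\[
\kappa_5\le|\alpha|\int_0^1x^{1+\alpha}dx=\frac{|\alpha|}{\alpha+2}<\frac{|\alpha|}{2(\alpha+1)^2},
\]
because $2(\alpha+1)^2-(\alpha+2)=\alpha(2\alpha+3)<0$. Hence $\gamma<0$.
\end{proof}

\end{document}
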